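\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{fact}{Fact}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Lie}{\mathbf{Lie}}
\newcommand{\Gra}{\mathbf{Gra}}
\newcommand{\Def}{\mathbf{Def}}
\newcommand{\GC}{\mathbf{GC}}
\newcommand{\fcGC}{\mathbf{fcGC}}
\newcommand{\fGC}{\mathbf{fGC}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\grt}{\mathfrak{grt}}

\title{From the polydifferential Lie operad to the graph complex by one homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of V.~Wolff's theorem that the deformation complex of the natural morphism $\Lie_d\to\cO_c(\Lie_d)$ is quasi-isomorphic to the Kontsevich graph complex, for every integer $d$. The proof uses one explicit homotopy, which removes a bivalent vertex, and the Jacobi identity. It needs no spectral sequence and no earlier cohomology computation. It also exhibits the graph complex as a direct summand, with a formula for the inclusion.
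\end{abstract}

\maketitle

\section{Introduction}

Many universal deformation problems are governed by complexes of graphs. The basic example is M.~Kontsevich's complex $\GC_d$, whose zeroth cohomology for $d=2$ was identified by T.~Willwacher \cite{Wil15} with the Grothendieck-Teichm\"uller Lie algebra $\grt_1$.

The polydifferential functor $\cO$ of S.~Merkulov and T.~Willwacher \cite{MW} produces this complex from the operad $\Lie_d$ of shifted Lie algebras alone. The bracket of a $\Lie_d$-algebra $V$ extends to a Poisson bracket on $\odot V$, and the universal form of this extension is a morphism of operads
\[
i:\Lie_d\longrightarrow\cO_c(\Lie_d).
\]
The target is spanned by connected graphs in which white vertices are joined by Lie trees. Trees with two legs behave like ordinary edges, and the larger ones are called stars. Setting all graphs with a star to zero defines a map
\[
F:\Def(\Lie_d\xrightarrow{\,i\,}\cO_c(\Lie_d))\longrightarrow\fcGC_d
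\]
onto the full complex of connected graphs. The main theorem of V.~Wolff's paper \cite[Theorem 6.2]{Wol} asserts that $F$ is a quasi-isomorphism.

The proof given there, which is the only one we know of, splits the complex into two summands. One is handled with the cohomology of $\Def(\Lie_d\to\Lie_d)$. The other is handled with a spectral sequence whose filtration combines valencies with the sizes of the trees. Its first page is computed by a second filtration and by Willwacher's results on vertices of valency one and two.

We replace these steps by one identity (see \S\,\ref{sec:main}). Let $h$ be the sum of all ways to remove a bivalent white vertex lying between a star and an edge, together with that edge. Then
\[
\delta h+h\delta=N+(\text{terms with larger stars or more stars}),
\]
where $N$ multiplies a graph by the number of star legs ending at white vertices of valency at least two. A graph with a star and with $N=0$ vanishes by the Jacobi identity. So $\delta h+h\delta$ is invertible on $\ker F$, which is therefore acyclic.

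The stars, and the idea that strings of bivalent vertices issuing from a star are responsible for the acyclicity, come from \cite{Wol}, where such strings are called antennas. Cancellation along strings of bivalent vertices is a standard tool, see \cite[Proposition 3.4]{Wil15} and \cite[Lemma 110]{Wil16}, and shortening a string by one vertex is modelled on the usual contraction of a bar complex. What we add is the observation that this operation is already a homotopy for the whole vertex splitting differential, so that no filtration is needed to isolate the strings.

\section{Reminder on operads of graphs}\label{sec:operads}

We fix an integer $d$ and a field $\K$ of characteristic zero, and we use the Koszul sign rule throughout.

The operad $\Lie_d$ is generated by a bracket $[x_1,x_2]=(-1)^d[x_2,x_1]$ of degree $1-d$, subject to
\[
[[x_1,x_2],x_3]+[[x_2,x_3],x_1]+[[x_3,x_1],x_2]=0.
\]
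The space $\Lie_d(k)$ is spanned by the permutations of the left-normed bracket $[\dots[[x_1,x_2],x_3],\dots,x_k]$. For $k\geq2$ we call its elements \emph{trees}. Such a tree has one root, $k$ \emph{legs} and $k-1$ black vertices.

The space $\cO(\Lie_d)(n)$ of \cite{MW,Wol} is spanned by graphs consisting of $n$ labelled white vertices and a finite, possibly empty, collection of trees, each leg being attached to a white vertex. A graph is multilinear and graded symmetric in its trees. (In \cite{Wol} all roots are drawn attached to an output vertex, which we omit.) To form $\Gamma\circ_v\Gamma'$ one replaces the white vertex $v$ of $\Gamma$ by $\Gamma'$ and sums over all ways of reattaching the legs that ended at $v$. Each of these legs goes either to a white vertex of $\Gamma'$ or to the root of a tree of $\Gamma'$, and each root is used at most once. Connected graphs span a suboperad $\cO_c(\Lie_d)$. The morphism $i$ sends the bracket to the graph with two white vertices joined by the tree $[x_1,x_2]$.

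A tree with two legs is an \emph{edge}, and a tree with more legs is a \emph{star}. We give a tree with $k$ legs the \emph{weight} $k-2$, and a graph the sum of the weights of its trees. In a term of $\Gamma\circ_v\Gamma'$ the weights of $\Gamma$ and $\Gamma'$ add up, and every root that is used contributes one more. Hence the graphs of positive weight, that is, those with a star, span an ideal. In the quotient of $\cO_c(\Lie_d)$ by this ideal only edges remain. They have degree $1-d$, flipping one costs the sign $(-1)^d$, and composition reattaches them to white vertices. This is the definition of the operad $\Gra_d$ of connected graphs, with loops and multiple edges allowed. The projection induces the surjection of complexes
\[
F:\ C:=\Def(\Lie_d\to\cO_c(\Lie_d))\longrightarrow\Def(\Lie_d\to\Gra_d)=:\fcGC_d .
\]

\section{The deformation complex of the map $i$}

For a morphism from $\Lie_d$ to a graded operad $\cP$ one has \cite{MV,Wil15}
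\[
\Def(\Lie_d\to\cP)=\prod_{n\geq1}\big(\cP(n)\otimes\mathrm{sgn}_n^{\otimes|d|}\big)^{\mathbb S_n}[d-dn].
\]
We identify invariants with coinvariants. This space is then the completed free $\cP$-algebra on one generator $w$ of degree $d$, with all degrees lowered by $d$ (cf.\ \cite[\S\,1.7]{KM}). An element $\Gamma$ of degree $|\Gamma|$ in the deformation complex defines a derivation $D_\Gamma$ of the same degree by $D_\Gamma w=\Gamma$. It inserts $\Gamma$ into each input in turn. Up to an overall normalization, the differential is
\[
\delta\Gamma=D_\mu\Gamma-(-1)^{|\Gamma|}D_\Gamma\mu,\qquad\text{where }\mu=\tfrac12[w,w].
\]

Accordingly we write a graph in $C$ as a graded commutative monomial
\[
\Gamma=T_1\cdots T_r\;w(A_1)\cdots w(A_n).
\]
The $T_j$ are the trees, whose legs are named by dummy indices. The symbol $w(A)$ has degree $d$ and stands for a white vertex carrying the set of legs $A$. Its \emph{valency} is $\#A$. We abbreviate $w(\{a\}\sqcup A)$ to $w(aA)$, and we write $E(a,b)=(-1)^dE(b,a)$ for an edge with legs $a,b$. For instance $\mu=\frac12E(a,b)\,w(a)\,w(b)$.

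Let $C_{n,m}$ be the span of the graphs with $n$ white and $m$ black vertices. It is finite-dimensional, and $\delta$ maps it to $C_{n+1,m+1}$.

\begin{lemma}\label{lem:split}
We have $\delta=\delta_0+\delta_1$, where $\delta_1$ raises the weight by one and $\delta_0$ preserves it. On monomials $\delta_0$ is the odd derivation which kills all trees, sends $w(\emptyset)$ to $-\mu$, and for $A\neq\emptyset$ satisfies
\begin{equation}\label{eq:split}
\delta_0\,w(A)=\frac12\sum_{\substack{A=A'\sqcup A''\\ A',A''\neq\emptyset}}E(a,b)\,w(aA')\,w(bA'').
\end{equation}
\end{lemma}

\begin{proof}
The graph $\mu$ has one tree, and one leg at each white vertex. So every term of $\delta\Gamma$ uses at most one root. Let $\delta_1$ collect the terms that use one, and $\delta_0$ the others.

The contribution of $D_\mu$ to $\delta_0$ is the derivation given by the sum \eqref{eq:split} with empty parts allowed. Its summands are symmetric in $A'$ and $A''$, because flipping the edge and exchanging the two vertices each cost $(-1)^d$. In $D_\Gamma\mu$ the two vertices of $\mu$ contribute equally, and $E(a,b)w(a)$ has degree $1$. Hence $(-1)^{|\Gamma|}D_\Gamma\mu$ contributes $E(a,b)w(a)$ times the sum of all attachments of $b$ to a white vertex of $\Gamma$. This is the derivation $w(A)\mapsto E(a,b)\,w(a)\,w(bA)$. For $A\neq\emptyset$, subtracting it cancels the two summands with an empty part. For $A=\emptyset$ we get $\mu-2\mu$.
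\end{proof}

\section{Hairy graphs}

Deleting the stars from a graph leaves their legs behind as hairs. More precisely, a \emph{hairy graph} is a monomial $M$ in the symbols $E$ and $w$, not necessarily connected, with two kinds of indices. Each \emph{hair} has a fixed name and occurs once, in a factor $w$. Every other index is a dummy occurring once in an $E$ and once in a $w$. The derivation $\delta_0$ acts on the span of the hairy graphs with a given set of hairs.

Fix a hair $\ell$, and write $M_b$ for $M$ with $\ell$ renamed $b$. Define an operator of degree $1$ by
\[
p_\ell M:=P(\ell,b)\,M_b,\qquad P(\ell,b):=E(a,b)\,w(a\ell).
\]
It moves the hair to a new bivalent vertex:
\[
p_\ell:\quad
\begin{tikzpicture}[baseline=-0.5ex]
\node (l) at (0,0) {$\ell$};
\node[circle,draw,inner sep=2pt] (v) at (1,0) {};
\draw[dashed] (l)--(v);
\draw (v)--(1.5,0.3) (v)--(1.6,0) (v)--(1.5,-0.3);
\end{tikzpicture}
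\quad\longmapsto\quad
\begin{tikzpicture}[baseline=-0.5ex]
\node (l) at (0,0) {$\ell$};
\node[circle,draw,inner sep=2pt] (u) at (1,0) {};
\node[circle,draw,inner sep=2pt] (v) at (2,0) {};
\draw[dashed] (l)--(u);
\draw (u)--(v) (v)--(2.5,0.3) (v)--(2.6,0) (v)--(2.5,-0.3);
\end{tikzpicture}\ .
\]
Call a hairy graph \emph{extended} at $\ell$ if $\ell$ sits on a bivalent vertex whose other index belongs to an edge. This vertex and this edge are determined by $\ell$, so $p_\ell$ is an isomorphism onto the span of the extended graphs. Let $h_\ell$ be its inverse on that span, and let $h_\ell$ vanish on all graphs that are not extended at $\ell$.

\begin{lemma}\label{lem:hair}
For every hairy graph $M$,
\[
(\delta_0h_\ell+h_\ell\delta_0)M=
\begin{cases}
0&\text{if $\ell$ sits on a univalent vertex,}\\
M&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
Suppose first that $M$ is extended, say $M=p_\ell M'$. By \eqref{eq:split} we have $\delta_0w(a\ell)=P(\ell,c)\,w(ac)$. Both $\delta_0$ and $P(\ell,c)$ are odd, so moving them past $E(a,b)$ gives two equal signs, and $\delta_0P(\ell,b)=P(\ell,c)P(c,b)$. Therefore
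\[
\delta_0M=P(\ell,c)P(c,b)\,M'_b-P(\ell,b)\,\delta_0M'_b=p_\ell\,(M-\delta_0M').
\]
Applying $h_\ell$ gives $h_\ell\delta_0M=M-\delta_0h_\ell M$.

Suppose now that $M=w(\ell A)\,M''$ is not extended, so that $h_\ell M=0$. Splitting a vertex of $M''$ does not make the graph extended. Splitting $w(\ell A)$ puts $\ell$ on a bivalent vertex only for the decomposition into $\{\ell\}$ and $A$. If $A=\emptyset$, this decomposition does not occur in \eqref{eq:split}, and $h_\ell\delta_0M=0$. Otherwise it occurs twice and contributes $E(a,b)\,w(a\ell)\,w(bA)\,M''=p_\ell M$, so that $h_\ell\delta_0M=M$.
\end{proof}

\section{The Kontsevich graph complex as a direct summand}\label{sec:main}

Write a graph of $C$ as $\Gamma=S\,M$, where $S$ is the product of its stars and $M$ is a hairy graph whose hairs are the legs of $S$. Put
\[
h\Gamma:=(-1)^{|S|}\,S\sum_{\ell\text{ leg of }S}h_\ell M .
\]
This expression is linear in each star and does not depend on the names of the legs or on the order of the factors. It preserves connectedness. So it defines maps $h:C_{n,m}\to C_{n-1,m-1}$ of degree $-1$, which leave the stars unchanged. Since $\delta_0\Gamma=(-1)^{|S|}S\,\delta_0M$, summing Lemma \ref{lem:hair} over $\ell$ gives
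\begin{equation}\label{eq:N}
(\delta_0h+h\delta_0)\,\Gamma=N(\Gamma)\,\Gamma,
\end{equation}
where $N(\Gamma)$ is the number of star legs attached to white vertices of valency at least $2$. We denote the operator \eqref{eq:N} by $N$ as well.

\begin{ex}
Let $T$ be a star with legs $x,y,z$ and let $\Gamma=T\,w(xy)\,w(z)$. Then $h\Gamma=0$ and $\delta_0\Gamma=T\,E(a,b)\,w(ax)\,w(by)\,w(z)$. Each of $h_x$ and $h_y$ takes this graph back to $\Gamma$, while $h_z$ kills it. Thus $h\delta_0\Gamma=2\Gamma$.
\end{ex}

\begin{thm}[Wolff]\label{thm:main}
For every integer $d$, the map $F:\Def(\Lie_d\to\cO_c(\Lie_d))\to\fcGC_d$ induces an isomorphism in cohomology.
\end{thm}

\begin{proof}
As $F$ is surjective, we must show that $K:=\ker F$ is acyclic. The space $K_{n,m}:=K\cap C_{n,m}$ is spanned by the graphs with at least one star, and $h$ preserves $K$.

If a graph $\Gamma$ has a star and $N(\Gamma)=0$, then $\Gamma=0$. Indeed, $\Gamma$ then contains a factor $T\,w(a_1)\cdots w(a_k)$, where $T$ is a star with legs $a_1,\dots,a_k$ and $k\geq3$. By linearity we may take $T=[\dots[[a_1,a_2],a_3],\dots,a_k]$. A cyclic permutation of $a_1,a_2,a_3$ is even, so it fixes $w(a_1)w(a_2)w(a_3)$, and the Jacobi identity gives $3\Gamma=0$.

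Hence $K_{n,m}$ is spanned by eigenvectors of $N$ with positive integer eigenvalues, and $N$ is invertible on it. By \eqref{eq:N},
\[
L:=\delta h+h\delta=N+R,\qquad R:=\delta_1h+h\delta_1 .
\]
Both $N$ and $R$ map the finite-dimensional space $K_{n,m}$ to itself. The first preserves the weight and the second raises it, so $L$ is block triangular with invertible diagonal blocks. Thus $L$ is invertible on every $K_{n,m}$, and so on $K$. It commutes with $\delta$, and so does its inverse. Every cocycle $x\in K$ therefore satisfies
\[
x=(\delta h+h\delta)L^{-1}x=\delta\,(hL^{-1}x).\qedhere
\]
\end{proof}

The same operator lifts graph cocycles to $C$. We regard $\fcGC_d$ as the subspace of weight zero in $C$.

\begin{cor}
There is a decomposition of complexes $C=K\oplus\ker L$, and $F$ restricts to an isomorphism $\ker L\to\fcGC_d$. Its inverse is
\[
\gamma\longmapsto\gamma-\sum_{j\geq0}(-N^{-1}R)^j\,N^{-1}h\,\delta_1\gamma,
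\]
where the sum is finite on each graph $\gamma$.
\end{cor}

\begin{proof}
The image of $h$ lies in $K$, hence so does the image of the chain map $L$. Since $L$ is invertible on $K$, we get the decomposition, and the element of $\ker L$ lying over $\gamma$ is $\gamma-(L|_K)^{-1}L\gamma$. As $h$ vanishes in weight zero, $L\gamma=h\delta_1\gamma$. Finally, $(N+R)^{-1}$ is given by the geometric series, which terminates because $N^{-1}R$ raises the weight.
\end{proof}

To pass from Theorem \ref{thm:main} to the Grothendieck-Teichm\"uller Lie algebra we quote the following, in which $\GC_d$ is the complex of connected graphs without loops whose vertices are at least trivalent.

\begin{fact}[{\cite[Proposition 3.4 and Theorem 1.1]{Wil15}}]
One has $H(\fcGC_d)\cong H(\GC_d)\oplus\bigoplus_q\K[d-q]$, where $q$ runs over the positive integers congruent to $2d+1$ modulo $4$. Moreover $H^0(\GC_2)\cong\grt_1$ and $H^{<0}(\GC_2)=0$.
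\end{fact}

\begin{cor}
With $q$ as above, $H(C)\cong H(\GC_d)\oplus\bigoplus_q\K[d-q]$. For $d=2$ this gives $H^0(C)\cong\grt_1$.
\end{cor}

\section{On completions and disconnected graphs}

The proof of Theorem \ref{thm:main} takes place in the spaces $C_{n,m}$, one at a time. So the theorem remains true if both operads are completed with respect to the number of black vertices.

The proof also makes no use of connectedness. It therefore shows that
\[
\Def(\Lie_d\to\cO(\Lie_d))\longrightarrow\fGC_d
\]
is a quasi-isomorphism, where $\fGC_d$ is the complex of all graphs, connected or not. Now $\fGC_2[-2]$ is the completed symmetric algebra, without unit, on $\fcGC_2[-2]$. By the Fact, the cohomology of $\fcGC_2[-2]$ lies in positive degrees. It is one-dimensional in degree $1$ and equal to $\grt_1$ in degree $2$. The class of degree $1$ is odd and so squares to zero. Hence also
\[
H^0\big(\Def(\Lie_2\to\cO(\Lie_2))\big)\cong\grt_1 .
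\]

\end{document}
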